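\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\title[Classifying trilinear singular Brascamp-Lieb forms]{A short proof of the classification of trilinear singular Brascamp-Lieb forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of bounded trilinear singular Brascamp-Lieb forms of Becker, Durcik and Lin. It uses neither the solution of the four subspace problem nor the theorem that boundedness passes to direct summands. The only result it quotes is the rational canonical form of a square matrix. The proof also reveals that the original list is incomplete at non-H\"older exponents. We complete the list and show by examples that the correction is necessary.
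\end{abstract}

\maketitle

\section{Introduction}

The bilinear Hilbert transform, first bounded by Lacey and Thiele \cite{LT}, is dual to the simplest of the forms
\[
    \int_{\R^{d}}\int_{\R^d} f_1(x) f_2(x+A_2t) f_3(x+A_3t) K(t)\,dt\,dx\,,
\]
where $A_2,A_3$ are matrices and $K$ is a singular kernel. In two dimensions, the work of Demeter and Thiele \cite{DT} and of Kova\v{c} \cite{Kovac} showed that different pairs of matrices call for different methods. Becker, Durcik and Lin \cite[Theorem 1.15]{BDL} then listed, in all dimensions and up to changes of variables, the trilinear singular Brascamp-Lieb forms that can satisfy a Lebesgue space bound.

The purpose of this note is to prove their classification by elementary linear algebra. As printed, it omits some forms, so we prove it in the corrected form of Theorem \ref{thm class}. The case of H\"older exponents is unchanged. Section \ref{subsec missing} describes the correction and gives two counterexamples to the printed statement. Theorem \ref{thm converse} is a converse at non-H\"older exponents.

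\subsection{Forms and modules}
We keep the setting of \cite{BDL}. All spaces are real and finite dimensional. We write $q_i=1/p_i$, and $i,j,k$ denote $1,2,3$ in some order.

\begin{definition}
A \emph{datum} $\mathbf H$ consists of surjective linear maps $\Pi_s:H\to H_s$, $s=0,1,2,3$, between Hilbert spaces. Its \emph{form} acts on Schwartz functions by
\begin{equation}\label{eq form}
    \Lambda_{\mathbf H}(K,f_1,f_2,f_3)=\int_H K(\Pi_0x)\prod_{i=1}^3 f_i(\Pi_ix)\,dx\,.
\end{equation}
The datum is \emph{$\mathbf p$-bounded}, where $\mathbf p=(p_1,p_2,p_3)$, if for some $l$ and $C$ the estimate
\begin{equation}\label{eq bound}
    |\Lambda_{\mathbf H}(K,f_1,f_2,f_3)|\le C\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}
\end{equation}
holds for all $f_i$ and all $l$-Calder\'on-Zygmund kernels $K$. These are the tempered distributions on $H_0$ that are functions off the origin and whose Fourier transform is a function with $|\partial^\alpha\widehat K(\xi)|\le|\xi|^{-|\alpha|}$ for $\xi\ne0$ and $|\alpha|\le l$. The Dirac mass $\delta$ is one of them. If $H_0=\{0\}$, we take $K=\delta=1$.
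\end{definition}

\begin{definition}
A \emph{module} $\mathbf M=(M;M_0,M_1,M_2,M_3)$ is a vector space with four subspaces. Isomorphisms are linear bijections that match the subspaces in order, and direct sums are formed entry by entry. The module $\mathbf M_{\mathbf H}$ of a datum has $M=H^*$ and $M_s=\Pi_s^*H_s^*$.
\end{definition}

Thus $M_i$ is spanned by the arguments of $f_i$, viewed as linear forms on $H$, and $M_0$ by those of $K$. Two data have isomorphic modules exactly when they differ by linear changes of variables in $H$ and the $H_s$.

\subsection{The classification}
The modules in the next theorem are defined in Appendix \ref{sec list}.

\begin{theorem}\label{thm class}
Let $1\le p_1,p_2,p_3<\infty$, and let $\mathbf H$ be a $\mathbf p$-bounded datum with $H_1,H_2,H_3\ne\{0\}$. Then, for one of the following cases, $\mathbf p$ satisfies the stated condition and $\mathbf M_{\mathbf H}$ is isomorphic to a finite direct sum of copies of the modules named there, of $\mathbf C_0$, and of those $\mathbf E^{(i)}$ for which $p_i=1$.
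\begin{enumerate}
    \item[i)] (Bilinear H\"older type) $q_j=q_k=1-q_i$ for some order $i,j,k$. The modules are $\mathbf P^{(j)},\mathbf K^{(j)},\mathbf P^{(k)},\mathbf K^{(k)}$ and $\mathbf D^{(i)}$.
    \item[ii)] (Young type) $q_1+q_2+q_3=2$. The modules are $\mathbf Y,\mathbf Z$ and, if some $p_i=1$, also $\mathbf P^{(i)},\mathbf K^{(i)}$.
    \item[iii)] (Loomis-Whitney type) $\mathbf p=(2,2,2)$. The modules are $\mathbf L,\mathbf B$ and $\mathbf P^{(i)},\mathbf K^{(i)},\mathbf D^{(i)}$ for $i=1,2,3$.
    \item[iv)] (H\"older type) $q_1+q_2+q_3=1$. The modules are those of Table \ref{table holder}.
    \item[v)] (Fubini type) $\mathbf p=(1,1,1)$. There are no further modules.
\end{enumerate}
\end{theorem}

The proof, in Section \ref{sec class}, uses \eqref{eq bound} only for $K=\delta$. This single kernel forces a dichotomy: modulo $M_0$, either $M_1,M_2,M_3$ all fill the whole space, or their intersection is trivial. In the first case the module is a pair of matrices, which we reduce by a short induction. In the second case we choose a suitable basis of the linear relations among the four subspaces and read off the summands.

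\begin{theorem}\label{thm converse}
Let $\mathbf p$ and $\mathbf M_{\mathbf H}$ be as in case i), ii), iii) or v) of Theorem \ref{thm class}, with no copy of $\mathbf C_0$ in the direct sum. Then $\mathbf H$ is $\mathbf p$-bounded.
\end{theorem}

This extends \cite[Theorem 1.16]{BDL} to the corrected list. It is proved in Section \ref{sec converse} and plays no role in the classification. We do not address boundedness in case iv).

\subsection{The missing cases}\label{subsec missing}
The statement of \cite[Theorem 1.15]{BDL} is obtained from Theorem \ref{thm class} by deleting $\mathbf E^{(i)}$, $\mathbf D^{(i)}$ and case v), and allowing $\mathbf C_0$ only in case iv). So we recover it exactly as printed whenever these summands are absent, and always at H\"older exponents. In general it fails, as two examples show.

First, the form $\int f_1(x)f_2(y)f_3(z)\,dx\,dy\,dz$, with module $\mathbf E^{(1)}\oplus\mathbf E^{(2)}\oplus\mathbf E^{(3)}$, is $(1,1,1)$-bounded. None of the cases i)--iv) admits these exponents.

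Second, consider the form with module $\mathbf D^{(3)}$,
\[
    \int_{\R^3} f_1(x)f_2(y)f_3(x+t,y+t)K(t)\,dt\,dx\,dy\,.
\]
The integral in $t$ is a one dimensional singular integral along lines parallel to the diagonal, hence bounded on $L^{3/2}(\R^2)$. By H\"older's inequality the form is $(3,3,3/2)$-bounded. These exponents fit only case i) with $i=3$. The modules $\mathbf P^{(1)},\mathbf K^{(1)},\mathbf P^{(2)},\mathbf K^{(2)}$, and hence their direct sums, satisfy
\[
    M_0\cap(M_1+M_3)\cap(M_2+M_3)=\{0\}\,.
\]
In our example this space contains $t=(x+t)-x=(y+t)-y$.

The omission arises at the end of the proof in \cite{BDL}, where the largest subspace of a module of type III is taken to be $M_0$. The dimension inequality invoked there does not force this. The modules $\mathbf E^{(i)}$ and $\mathbf D^{(i)}$ are the two smallest of type III whose largest subspace is $M_i$.

The summand $\mathbf C_0$ is a matter of convention. It is a variable that appears in the kernel alone, and in its presence \eqref{eq form} needs an interpretation for general $K$. Since we use only $K=\delta$, Theorem \ref{thm class} holds however this is settled.

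\subsection{Comparison with the literature}
The proof in \cite{BDL} starts from the list of all indecomposable systems of four subspaces \cite{GP,Naz,MZ}. It shows that boundedness passes to direct summands, by extending Calder\'on-Zygmund kernels to higher dimensions, and then tests the families on the list and their permutations. We apply the necessary conditions before decomposing, which makes all three steps unnecessary.

The tools we use have the following sources. Lemma \ref{lem nec} is the easy half of the criterion of Bennett, Carbery, Christ and Tao \cite{BCCT}, applied to singular forms as in \cite{survey,BDL}. The reduction to matrices at H\"older exponents appears in \cite{survey}, and its link with the Kronecker quiver in \cite[Remark 2.3]{BDL}. Lemma \ref{lem pencil} is a form of Kronecker's theorem on pencils \cite[Chapter XII]{Gant}. Its proof rests on a known reduction step; see Verdier \cite{Verdier} and, for a related argument, \cite{dSP}. The decomposition of three subspaces is classical, and passing to the space of relations is the idea behind the reflection functors of \cite{BGP}. We prove every lemma in full. Section \ref{sec converse} adapts the arguments of \cite[Section 3]{BDL}.

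\section{The classification: Proof of Theorem \ref{thm class}}\label{sec class}

Let $\mathbf H$ and $\mathbf p$ be as in the theorem and let $\mathbf M=\mathbf M_{\mathbf H}$. Write $\Mb=M/M_0$, and let $\Mb_i$ be the image of $M_i$ in $\Mb$.

\subsection{The dichotomy}

\begin{lemma}\label{lem nec}
We have $M_0\cap M_i=\{0\}$ for $i=1,2,3$. Every subspace $N\subseteq\Mb$ satisfies
\begin{equation}\label{eq nec}
    \sum_{i=1}^3 q_i\dim(N\cap\Mb_i)\le\dim N\,,
\end{equation}
and equality holds for $N=\Mb$.
\end{lemma}

\begin{proof}
Let $V=\ker\Pi_0$, so that $V^*=\Mb$. With $K=\delta$, the form is a positive multiple of $\int_V\prod_i f_i(\Pi_ix)\,dx$. For a subspace $W\subseteq V$ and $\lambda\ge1$, take
\[
    f_i(y)=\exp\big(-|y|^2-\lambda^2\dist(y,\Pi_iW)^2\big)\,.
\]
The integrand is bounded below, uniformly in $\lambda$, where $|x|\le1$ and $\dist(x,W)\le1/\lambda$. Hence the form is at least $c\lambda^{-\codim_VW}$, while $\|f_i\|_{p_i}\le C\lambda^{-q_i\codim_{H_i}\Pi_iW}$. Letting $\lambda\to\infty$ in \eqref{eq bound} gives
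\[
    \sum_{i=1}^3q_i\codim_{H_i}\Pi_iW\le\codim_VW\,.
\]
Since $q_i>0$, the choice $W=V$ yields $\Pi_iV=H_i$, which is dual to $M_0\cap M_i=\{0\}$. If $W$ is the annihilator of $N$, the display is \eqref{eq nec}. Finally, dilating three fixed Gaussians by a common factor in \eqref{eq bound} gives $\sum_iq_i\dim H_i=\dim V$, which is the asserted equality.
\end{proof}

Since $0<\dim\Mb_i\le\dim\Mb$, the equality for $N=\Mb$ shows that $q_1+q_2+q_3\ge1$. If the sum is $1$, it also shows that each $\Mb_i=\Mb$, that is,
\begin{equation}\label{eq first}
    M=M_0\oplus M_1=M_0\oplus M_2=M_0\oplus M_3\,.
\end{equation}
If the sum exceeds $1$, we apply \eqref{eq nec} to the intersection and to the sum of the $\Mb_i$, and find
\begin{equation}\label{eq second}
    \Mb_1\cap\Mb_2\cap\Mb_3=\{0\}\,,\qquad \Mb_1+\Mb_2+\Mb_3=\Mb\,.
\end{equation}

\subsection{H\"older exponents}
Suppose that $q_1+q_2+q_3=1$. By \eqref{eq first}, $M_2$ and $M_3$ are the graphs of linear maps $A_2,A_3:M_1\to M_0$. In the notation \eqref{eq pair}, $\mathbf M\cong\mathbf M(A_2,A_3)$. We may choose bases of $M_0$ and $M_1$ freely, and a common block diagonal form of the two matrices is a direct sum decomposition of $\mathbf M$.

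A \emph{partial permutation} is a rectangular matrix of zeros and ones with at most one $1$ in each row and each column. Empty blocks are allowed below.

\begin{lemma}\label{lem pencil}
For any linear maps $A_2,A_3:U\to W$ there are bases of $U$ and $W$ in which $(A_2,A_3)$ is the direct sum of a pair of invertible matrices and a pair of partial permutations.
\end{lemma}

\begin{proof}
We use induction on $\dim U+\dim W$. If both maps are invertible, we are done. The claim is invariant under exchanging the maps and under transposing both, so we may assume that $A_2$ is not surjective. Put
\[
    W'=A_2U\ne W\,,\qquad U'=A_3^{-1}(W')\,.
\]
Both maps send $U'$ into $W'$, and the induction hypothesis provides bases of $U'$ and $W'$. The space $A_2U'$ is spanned by part of the basis of $W'$. Call the remaining basis vectors $w_1,\dots,w_m$, and choose $u_s\in U$ with $A_2u_s=w_s$. Then
\[
    U=\big(U'\oplus\lin(u_1,\dots,u_m)\big)+\ker A_2\,,
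\]
so there are $u_{m+1},\dots,u_n\in\ker A_2$ such that $u_1,\dots,u_n$ extend the basis of $U'$ to one of $U$. By the definition of $U'$, the vectors $A_3u_1,\dots,A_3u_n$ are independent modulo $W'$. Add them to the basis of $W'$ and complete to a basis of $W$. Each map sends each $u_s$ to zero or to a basis vector that it does not otherwise reach. Hence the new vectors just enlarge the pair of partial permutations.
\end{proof}

Consider the pair of partial permutations. Form a graph on its basis vectors, joining $u$ to $w$ by an edge labelled $s$ if $A_su=w$. A vertex meets at most one edge of each label. So the components are paths and cycles with alternating labels, and each is a direct summand. Order the vertices along a path. If both ends lie in $M_0$ we get $\mathbf C_n$, and if both lie in $M_1$ we get $\mathbf T_n$, where $n=0$ is an isolated vertex. Otherwise the first and last edges have the same label $s$, and we get $\mathbf J_n^{(s)}$. On a cycle both maps are invertible.

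It remains to treat an invertible pair, which a change of basis in $M_0$ turns into $(I,X)$ with $X$ invertible. By the rational canonical form \cite[Chapter VI]{Gant}, every real square matrix is similar to a direct sum of companion matrices of powers of monic irreducible polynomials $P$. Here $P(t)\ne t$, since $X$ is invertible. The blocks with $P(t)=t-1$ give $\mathbf J_n^{(1)}$ and the others give $\mathbf N_n$. This is case iv).

\subsection{Non-H\"older exponents}
A \emph{splitting} of three subspaces $X_1,X_2,X_3$ is a decomposition of $X_1+X_2+X_3$ into a direct sum of subspaces $G$ such that $X_i=\bigoplus_G(X_i\cap G)$ for each $i$. We will use the next lemma twice, once in $\Mb$ and once in $M_0$.

\begin{lemma}\label{lem relations}
Suppose that $X_1\cap X_2\cap X_3=\{0\}$, and let
\[
    R=\{r\in X_1\times X_2\times X_3: r_1+r_2+r_3=0\}\,,\qquad R_i=\{r\in R:r_i=0\}\,.
\]
Then the sum $R_1+R_2+R_3$ is direct. If $\mathcal B$ is any basis of $R$ containing a basis of each $R_i$, then the vectors $r_i$, $r\in\mathcal B\setminus R_i$, are independent. If $F_i$ completes them to a basis of $X_i$, then the following spaces form a splitting:
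\begin{enumerate}
    \item[a)] for $v\in F_i$, the line $\R v$, which lies in $X_i$ only;
    \item[b)] for $r\in\mathcal B\cap R_i$, the line $\R r_j=\R r_k$, which lies in $X_j$ and $X_k$ only;
    \item[c)] for every other $r\in\mathcal B$, the plane $\lin(r_1,r_2,r_3)$, which meets $X_1,X_2,X_3$ in three distinct lines.
\end{enumerate}
\end{lemma}

\begin{proof}
If elements $(0,x,-x)$, $(-y,0,y)$, $(z,-z,0)$ of $R_1,R_2,R_3$ add up to zero, then $x=y=z$ lies in all three $X_i$ and so vanishes. The independence holds because $r\mapsto r_i$ has kernel $R_i$. We now have a basis of $X_1\times X_2\times X_3$ in which every vector either comes from some $F_i$ or is a component of exactly one $r\in\mathcal B$. Each $r$ is the sum of its two or three nonzero components. The quotient $(X_1\times X_2\times X_3)/R\cong X_1+X_2+X_3$ can therefore be taken separately for each $r$, which gives the splitting.
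\end{proof}

Suppose now that $q_1+q_2+q_3>1$. By \eqref{eq second}, the lemma applies to $X_i=\Mb_i$. Identifying $\Mb_i$ with $M_i$ by Lemma \ref{lem nec}, we have
\begin{equation}\label{eq R}
    R=\{r\in M_1\times M_2\times M_3:\sigma r\in M_0\}\,,\qquad\text{where }\sigma r=r_1+r_2+r_3\,.
\end{equation}
Different elements of a basis $\mathcal B$ as in the lemma have independent components in $M_1,M_2,M_3$. They interact only through $\sigma:R\to M_0$, so we adapt $\mathcal B$ to this map.

\subsubsection*{Step 1: a splitting in $M_0$}
Let $S_i=\sigma R_i$ and $S=S_1+S_2+S_3$. Write $S=T\oplus S'$ with $T=S_1\cap S_2\cap S_3$, so that $S_i=T\oplus(S_i\cap S')$. Decompose $T$ into lines and apply Lemma \ref{lem relations} to the spaces $S_i\cap S'$. We obtain a splitting of $S_1,S_2,S_3$ into pieces $G$ of two kinds. A piece is either a line $\R a_0$ contained in one, two or three of the $S_i$, or a plane meeting $S_1,S_2,S_3$ in three distinct lines. In a plane we choose the basis $a_0,b_0$ so that these lines are spanned by $a_0$, $b_0$ and $a_0+b_0$.

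\subsubsection*{Step 2: a basis of $R$}
We build $\mathcal B$ in four stages.
\begin{enumerate}
    \item For each $i$, take a basis of $R_i\cap\ker\sigma$.
    \item For each $G$ and $i$ with $S_i\cap G\ne\{0\}$, take one $r\in R_i$ such that $\sigma r$ is the chosen vector spanning $S_i\cap G$. We now have a basis of each $R_i$, and hence of $R'=R_1\oplus R_2\oplus R_3$.
    \item Extend by elements of $\ker\sigma$ to a basis of $R'+\ker\sigma=\sigma^{-1}(S)$.
    \item Extend to a basis of $R$. The images under $\sigma$ of these last elements are independent modulo $S$.
\end{enumerate}
Complete the bases of the pieces $G$ and the vectors $\sigma r$ from stage (4) to a basis of $M_0$, by a set $F_0$. For $M_1,M_2,M_3$ take the bases given by Lemma \ref{lem relations}.

By \eqref{eq second} and \eqref{eq R}, $M$ is the quotient of $M_0\oplus M_1\oplus M_2\oplus M_3$ by the relations $r_1+r_2+r_3=\sigma r$, $r\in\mathcal B$. Our basis vectors and relations fall into disjoint groups, with each relation involving only vectors of its own group. So $\mathbf M$ is the direct sum of the modules that these groups present. By the definitions in Table \ref{table other}, they are the following.
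\begin{itemize}
    \item A relation $r\in R_i$ from stage (1) gives $\mathbf P^{(i)}$.
    \item A line $G$, with its relations from stage (2), gives $\mathbf K^{(i)}$ if it lies in $S_i$ only, $\mathbf D^{(i)}$ if it lies in $S_j$ and $S_k$ only, and $\mathbf L$ if it lies in all three. A plane $G$ with its relations gives $\mathbf B$.
    \item A relation from stage (3) gives $\mathbf Y$, and one from stage (4) gives $\mathbf Z$. These relations lie in no $R_i$, so they have three nonzero components.
    \item A vector of $F_0$ gives $\mathbf C_0$, and a vector of $F_i$ gives $\mathbf E^{(i)}$.
\end{itemize}

\subsubsection*{Step 3: the exponents}
Apply \eqref{eq nec} to each piece of the splitting of $\Mb_1,\Mb_2,\Mb_3$ given by Lemma \ref{lem relations}. These inequalities add up to the equality for $N=\Mb$, so each is an equality. For pieces of type a), b) and c) this reads
\[
    q_i=1\,,\qquad q_j+q_k=1\,,\qquad q_1+q_2+q_3=2\,,
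\]
respectively. Hence every summand of $\mathbf M$ satisfies the condition next to it in Table~\ref{table other}.

To sort the result into cases, let $J=\{i:q_j+q_k=1\}$. If $J=\{1,2,3\}$, we are in case iii). If $J=\{j,k\}$, then $q_j=q_k=1-q_i$ and $q_1+q_2+q_3=2-q_i<2$, which is case i). Now let $|J|\le1$, so that $\mathbf D^{(i)},\mathbf L,\mathbf B$ do not occur. If $q_1+q_2+q_3=2$, then $i\in J$ exactly when $p_i=1$, and we are in case ii). Otherwise $\mathbf Y,\mathbf Z$ do not occur either. If then $J=\{i\}$, the assumption $M_i\ne\{0\}$ requires a summand $\mathbf E^{(i)}$, giving the contradiction $q_1+q_2+q_3=2$. So $J$ is empty, all three $\mathbf E^{(i)}$ must occur, and we are in case v). This proves Theorem \ref{thm class}. \qed

\section{Bounds at non-H\"older exponents: Proof of Theorem \ref{thm converse}}\label{sec converse}

In case v) the form is a multiple of $\prod_i\int f_i$, and there is nothing to prove. In the other cases, define $R$ and $\sigma$ by \eqref{eq R} and identify $H_s^*$ with $M_s$. As $\mathbf C_0$ is absent, $M=M_1+M_2+M_3$. Thus $\prod_if_i\circ\Pi_i$ is a Schwartz function, $\sigma$ maps $R$ onto $M_0$, and Fourier inversion gives
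\begin{equation}\label{eq fourier}
    \Lambda_{\mathbf H}(K,f_1,f_2,f_3)=c\int_R\widehat K(-\sigma\xi)\,\widehat f_1(\xi_1)\widehat f_2(\xi_2)\widehat f_3(\xi_3)\,d\xi\,.
\end{equation}

\subsection{Case iii}
Table \ref{table other} shows that $R=R_1\oplus R_2\oplus R_3$, and that $\xi\mapsto\xi_i$ maps $R_j\oplus R_k$ bijectively onto $M_i$. Writing $\xi=\rho_1+\rho_2+\rho_3$ with $\rho_i\in R_i$, we have $|\widehat f_i(\xi_i)|=g_i(\rho_j,\rho_k)$, where $\|g_i\|_2$ is a constant multiple of $\|f_i\|_2$. Now use $|\widehat K|\le1$ and the Loomis-Whitney inequality
\[
    \int g_1(\rho_2,\rho_3)\,g_2(\rho_1,\rho_3)\,g_3(\rho_1,\rho_2)\,d\rho\le\|g_1\|_2\|g_2\|_2\|g_3\|_2\,,
\]
which follows from two applications of the Cauchy-Schwarz inequality.

\subsection{Cases i and ii}
First let $K=\delta$. Each summand then contributes, in separate variables, forms of the types
\[
    \int f_i\,,\qquad\int f_jf_k\,,\qquad\iint f_1(x)f_2(y)f_3(x+y)\,dx\,dy\,.
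\]
The conditions in Table \ref{table other} are those under which the triangle inequality, H\"older's inequality and Young's inequality bound them. Applying these to one group of variables at a time proves \eqref{eq bound} for $K=\delta$.

For general $K$, let $i$ be the distinguished index in case i), and any index with $p_i>1$ in case ii). Then $1<p_i<\infty$, and Table \ref{table other} shows that $\xi\mapsto\xi_i$ is a bijection from $R$ to $M_i$. Hence $-\sigma\xi=A\xi_i$ for a linear surjection $A:M_i\to M_0$. Moreover $\Phi(\xi_i)=\widehat f_j(\xi_j)\widehat f_k(\xi_k)$ is a Schwartz function of $\xi_i$, because $\xi_j=\xi_k=0$ implies $\xi_i\in M_0\cap M_i=\{0\}$. So \eqref{eq fourier} is a constant multiple of $\int(T_Kf_i)\,\widehat\Phi$, where $T_K$ is the Fourier multiplier with symbol $\widehat K\circ A$.

Since $T_\delta$ is the identity, the bound for $K=\delta$ gives $\|\widehat\Phi\|_{p_i'}\le C\|f_j\|_{p_j}\|f_k\|_{p_k}$. In suitable coordinates, $T_K$ is convolution with $K$ in $\dim M_0$ of the variables. By Mikhlin's multiplier theorem and Fubini's theorem it is bounded on $L^{p_i}$, uniformly in $K$, once $l>\dim M_0$. H\"older's inequality finishes the proof. \qed

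\appendix
\section{List of modules}\label{sec list}

Apart from $\mathbf E^{(i)}$ and $\mathbf D^{(i)}$, the modules and their names are those of \cite[Tables 2--4]{BDL}. For linear maps $A_2,A_3:U\to W$, put
\begin{equation}\label{eq pair}
    \mathbf M(A_2,A_3)=\big(W\oplus U;\ W\oplus0,\ 0\oplus U,\ \{(A_2u,u)\},\ \{(A_3u,u)\}\big)\,.
\end{equation}
Table \ref{table holder} lists modules of this kind. There $J_n(\lambda)$ is a Jordan block, and $X$ is an $n\times n$ companion matrix of a power of a monic irreducible real polynomial other than $t$ and $t-1$. An arrow marks the side on which a zero row or column is attached to the identity matrix $I_n$. We allow $n\ge0$ for $\mathbf C_n$ and $\mathbf T_n$, and $n\ge1$ otherwise.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
 & $\mathbf N_n$ & $\mathbf J_n^{(1)}$ & $\mathbf J_n^{(2)}$ & $\mathbf J_n^{(3)}$ & $\mathbf C_n$ & $\mathbf T_n$\\
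\hline
$A_2$ & $I_n$ & $I_n$ & $I_n$ & $J_n(0)$ & $I_n^\uparrow$ & $I_n^\leftarrow$\\
$A_3$ & $X$ & $J_n(1)$ & $J_n(0)$ & $I_n$ & $I_n^\downarrow$ & $I_n^\rightarrow$
\end{tabular}
\medskip
\caption{Modules at H\"older exponents}\label{table holder}
\end{table}

Table \ref{table other} defines modules by generators and relations. In each row, the letters with subscript $s$ form a basis of $M_s$, and $M$ is the quotient of $M_0\oplus M_1\oplus M_2\oplus M_3$ by the listed relations.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
Module & Presentation & Exponents\\
\hline
$\mathbf C_0$ & $a_0$, no relation & no condition\\
$\mathbf E^{(i)}$ & $a_i$, no relation & $q_i=1$\\
$\mathbf P^{(i)}$ & $a_j+a_k=0$ & $q_j+q_k=1$\\
$\mathbf K^{(i)}$ & $a_j+a_k=a_0$ & $q_j+q_k=1$\\
$\mathbf D^{(i)}$ & $a_i+a_j=a_0$,\quad $b_i+b_k=a_0$ & $q_i+q_j=q_i+q_k=1$\\
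$\mathbf L$ & $a_2+a_3=a_0$,\quad $b_1+b_3=a_0$,\quad $c_1+c_2=a_0$ & $q_1=q_2=q_3=1/2$\\
$\mathbf B$ & $a_2+a_3=a_0$,\quad $b_1+b_3=b_0$,\quad $c_1+c_2=a_0+b_0$ & $q_1=q_2=q_3=1/2$\\
$\mathbf Y$ & $a_1+a_2+a_3=0$ & $q_1+q_2+q_3=2$\\
$\mathbf Z$ & $a_1+a_2+a_3=a_0$ & $q_1+q_2+q_3=2$
\end{tabular}
\medskip
\caption{Modules at non-H\"older exponents}\label{table other}
\end{table}

These presentations agree with the matrices in \cite{BDL}. For $\mathbf P^{(i)},\mathbf K^{(i)},\mathbf Y,\mathbf Z$, the nonzero subspaces given there are lines that span $M$, subject to one relation involving all of them. The matrices for $\mathbf L$ and $\mathbf B$ describe the integrands
\begin{gather*}
    f_1(x,u)f_2(y,v)f_3(x+v,y+u)K(u+v)\,,\\
    f_1(x,y)f_2(x+z,y+u)f_3(x+v,z+u)K(u,v)\,.
\end{gather*}
For the first, take $a_0=u+v$ and
\[
    (a_2,a_3)=(v-y,\,y+u)\,,\quad(b_1,b_3)=(u-x,\,x+v)\,,\quad(c_1,c_2)=(u,\,v)\,.
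\]
For the second, take $a_0=u+v$, $b_0=-v$ and
\[
    (a_2,a_3)=(-x-z,\,x+v+z+u)\,,\quad(b_1,b_3)=(x,\,-x-v)\,,\quad(c_1,c_2)=(-y,\,y+u)\,.
\]

\end{document}
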